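\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\length}[1]{\lVert #1\rVert}
\DeclareMathOperator{\worst}{worst}
\DeclareMathOperator{\Gain}{Gain}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\val}{val}

\begin{document}

\title[A Short Proof for Shortest Augmenting Paths on Trees]
{A Short Proof of the Tight Bound for Shortest Augmenting Paths on Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shortest augmenting paths are the natural way to maintain a maximum matching in
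a bipartite graph when the $n$ vertices of one side are fixed and those of the
other side arrive online. Bosek, Leniowski, Sankowski and Zych-Pawlewicz
\cite{BLSZ22} proved that on trees these paths have total length $O(n\log n)$,
which is optimal. Their proof combines a structural study of a mini-max game
with two charging schemes. In this paper we derive the theorem from a short
counting argument. Removing $n/k$ suitable vertices destroys all paths of length
$4k$ in the tree and lowers the size of a maximum matching by at most $n/k$. We
show that, as a result, at most $n/k$ arrivals need so long a path. Summing over
$k$ gives the bound $4n(1+\ln n)$. Like the original bound, it holds even if an
adversary rearranges the matching before every arrival.
\end{abstract}

\maketitle

\section{Introduction}

A matching that is not maximum can be enlarged along an augmenting path, and the
obvious path to take is a shortest one. This rule lies behind the classical flow
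and matching algorithms of Edmonds and Karp \cite{EK72} and of Hopcroft and Karp
\cite{HK73}. It is much harder to analyze online, where each path has to start
at the vertex that has just arrived. Even on trees the optimal $O(n\log n)$
bound on the total length of the paths has so far required a long argument
\cite{BLSZ22}. Our purpose is to give a short and self-contained one.

We work in the model of \cite{BLSZ22}. Let $F=\langle W\uplus B,E\rangle$ be a
forest in which every edge joins a \emph{white} vertex of $W$ to a \emph{black}
vertex of $B$. Here $|W|=n$ and $B=\{b_1,\ldots,b_n\}$. The white vertices are
present from the start, and $b_t$ arrives with its edges in turn
$t\in[n]=\{1,\ldots,n\}$. Thus after turn $t$ the algorithm sees the subforest
$F_t$ induced by $W\cup\{b_1,\ldots,b_t\}$. In particular $F_0$ has no edges and
$F_n=F$.

Let $M$ be a matching of $F_{t-1}$. A vertex is \emph{free} if $M$ does not
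cover it. An \emph{$M$-augmenting path from $b_t$} is a path in $F_t$ that leads
from $b_t$ to a free white vertex and whose edges lie alternately outside and
inside $M$. The \emph{Shortest Augmenting Path algorithm} starts with
$M_0=\emptyset$. In turn $t$ it takes a shortest $M_{t-1}$-augmenting path
$\pi_t$ from $b_t$, breaking ties arbitrarily, and sets
$M_t=M_{t-1}\oplus\pi_t$, where $\oplus$ is the symmetric difference of edge
sets. If there is no such path, then $\pi_t$ is empty and $M_t=M_{t-1}$.

We write $\length{\pi}$ for the length of a path $\pi$, counted in edges,
$\mu(G)$ for the size of a maximum matching of a graph $G$, and $G-X$ for $G$
with the vertices of $X$ removed.

\section{Motivation and Related Work}

If black vertices are clients and white vertices are servers, then the length of
an augmenting path measures how many clients must move to make room for a new
one. Grove, Kao, Krishnan and Vitter \cite{GKKV95} introduced this problem and
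showed that its total cost is $\Theta(n\log n)$ when clients have degree at most
two. Chaudhuri, Daskalakis, Kleinberg and Lin \cite{CDKL09} conjectured that the
Shortest Augmenting Path algorithm has cost $O(n\log n)$ on every bipartite
graph. On forests they reached this bound with another algorithm, and no
algorithm can do asymptotically better there \cite{GKKV95,CDKL09}. For shortest
paths on trees, Bosek, Leniowski, Sankowski and Zych-Pawlewicz first obtained
$O(n\log^2n)$ \cite{BLSZ18} and then $O(n\log n)$ \cite{BLSZ22}. For general
bipartite graphs the best bound is $O(n\log^2 n)$, due to Bernstein, Holm and
Rotenberg \cite{BHR19}. These three analyses remain valid when an adversary
replaces the matching by another maximum matching before each turn. Recently
Balig\'acs, Bosek, Putra, Soko\l{}owski and Zych-Pawlewicz \cite{BBPSZ26} showed
that on general graphs such an adversary can force cost $\Omega(n\log^2n)$.

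The closest work to ours is \cite{BLSZ22}, which contains the only earlier proof
of the tight bound that we know of. That proof bounds each path by the value of
a mini-max game. It divides the vertices into dead and alive ones, determines
which of them die in each turn, and splits each path at a dispatching vertex.
Depending on how fast the level of this vertex grows, the path is then paid for
by one of two charging schemes. One follows the splitting components of alive
vertices, and the other follows the merging components above each level. Our
proof needs none of these steps and uses no result of \cite{BLSZ22}. It removes
a fixed set of white vertices and compares the sizes of maximum matchings with
and without this set.

Several ingredients are borrowed. The idea of analyzing the worst matching in
each turn comes from \cite{BLSZ18,BLSZ22}. Bounding the total length by counting
the paths above each threshold goes back to \cite{HK73}. It was used online in
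\cite{BHR19}, where the number of paths longer than $h$ is shown to be
$O(n\log n/h)$; on forests we obtain $O(n/h)$. Lemma~\ref{lem:avoid} is a
variant of Berge's symmetric difference argument \cite{Ber57}. The inclusion in
the proof of Lemma~\ref{lem:count} is an instance of Shapley's observation that
opposite sides of an assignment problem are complements \cite{Sha62}. Removing
every $k$-th layer, as in Lemma~\ref{lem:cut}, is the shifting technique known
from Baker's approximation schemes \cite{Bak94}. What we add is
Lemma~\ref{lem:count}, which turns a small set meeting all long paths into a
bound on the number of expensive turns. We prove everything that we use.

\section{The worst matching}\label{sec:worst}

The result we are after is Theorem~1 of \cite{BLSZ22}, which we state with an
explicit constant.

\begin{theorem}\label{thm:main}
On every forest and for every order of arrivals, the paths of the Shortest
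Augmenting Path algorithm satisfy
$\sum_{t=1}^n\length{\pi_t}\leq 4n(1+\ln n)$.
\end{theorem}

We never need to know which edges the algorithm currently holds, so we measure
each turn by the least favorable matching.

\begin{definition}\label{def:worst}
For $t\in[n]$ let
\[
\worst(t)=\max_M\,\min\{\length{\pi}:
\pi\text{ is an $M$-augmenting path from }b_t\},
\]
where $M$ ranges over all matchings of $F_{t-1}$, maximum or not, and
$\min\emptyset=\infty$.
\end{definition}

We will bound the sum of all finite values of $\worst(t)$. Bosek et al.\ also
prove more than Theorem~\ref{thm:main}: they bound the sum of all finite
mini-max distances $\dist_t(b_t)$. The next lemma shows that the two sums are
the same. It serves only to compare the results and is not used in our proof, so
we leave it, together with the definition of $\dist_t(b_t)$, to
Appendix~\ref{app:minimax}.

\begin{lemma}\label{lem:minimax}
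For every $t\in[n]$ we have $\worst(t)=\dist_t(b_t)$.
\end{lemma}

\section{Removed vertices}\label{sec:removed}

In this section we replay the same arrivals with a set $X$ of white vertices
removed. The idea is that a turn which enlarges the maximum matching even
without $X$ never has to use $X$, and that all but $|X|$ of the augmenting turns
are of this kind. The whole section is valid for arbitrary bipartite graphs.

\begin{definition}\label{def:gain}
For $X\subseteq W$ let $\Gain(X)=\{t\in[n]:\mu(F_t-X)>\mu(F_{t-1}-X)\}$.
\end{definition}

The number $\mu(F_t-X)$ starts at $0$ and grows by $0$ or $1$ in each turn.
Hence
\begin{equation}\label{eq:gain}
|\Gain(X)|=\mu(F-X).
\end{equation}
In the following lemma the matching $M$ is allowed to cover vertices of $X$.

\begin{lemma}\label{lem:avoid}
Let $X\subseteq W$ and $t\in\Gain(X)$. Then for every matching $M$ of $F_{t-1}$
there is an $M$-augmenting path from $b_t$ that avoids $X$.
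\end{lemma}

\begin{proof}
Let $N$ be a maximum matching of $F_t-X$. Since $t\in\Gain(X)$, the vertex $b_t$
is covered by $N$. It is not covered by $M$, so its component in $M\oplus N$ is
a path $\pi$ that starts at $b_t$ and alternates between $N$ and $M$, beginning
with $N$. Every white vertex of $\pi$ is entered by an edge of $N$. Therefore
$\pi$ avoids $X$.

If $\pi$ ended in a black vertex, it would have equally many edges from $N$ and
from $M$. Then $N\oplus\pi$ would be a matching of $F_t-X$ of size $|N|$ that
does not cover $b_t$, contrary to $t\in\Gain(X)$. So $\pi$ ends in a white
vertex, which it enters by an edge of $N\setminus M$. This vertex is not covered
by $M$, as otherwise $\pi$ would continue. Hence $\pi$ is $M$-augmenting.
\end{proof}

Taking $X=\emptyset$ tells us in which turns the algorithm does any work.

\begin{corollary}\label{cor:turns}
For every $t\in[n]$ the following are equivalent:
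\textup{(1)}~$t\in\Gain(\emptyset)$,
\textup{(2)}~$\worst(t)<\infty$,
\textup{(3)}~$\pi_t$ is not empty.
\end{corollary}

\begin{proof}
We use induction on $t$, showing also that $M_t$ is a maximum matching of $F_t$,
as is clear for $t=0$. Lemma~\ref{lem:avoid} gives $(1)\Rightarrow(2)$,
Definition~\ref{def:worst} gives $(2)\Rightarrow(3)$, and $(3)\Rightarrow(1)$
holds because $M_{t-1}$ is maximum. So $|M_t|$ grows by one exactly when
$\mu(F_t)$ does, and $M_t$ is maximum too.
\end{proof}

We now come to the main step.

\begin{lemma}\label{lem:count}
Let $X\subseteq W$ and suppose that every path in $F-X$ has length at most $h$.
Then at most $|X|$ turns $t$ satisfy $h<\worst(t)<\infty$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:avoid}, every $t\in\Gain(X)$ has $\worst(t)\leq h$. By
Corollary~\ref{cor:turns} it follows that $\Gain(X)\subseteq\Gain(\emptyset)$,
and that the turns we are counting lie in $\Gain(\emptyset)\setminus\Gain(X)$.
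The inclusion and \eqref{eq:gain} give
\[
|\Gain(\emptyset)\setminus\Gain(X)|=\mu(F)-\mu(F-X)\leq|X|,
\]
since removing $X$ takes at most $|X|$ edges out of a maximum matching of $F$.
\end{proof}

\section{The proof}\label{sec:proof}

To apply Lemma~\ref{lem:count} we need a small set of white vertices that meets
all long paths. The set appears only in the analysis, so we may choose it by
looking at the final forest. This is the one place where we use that $F$ has no
cycles.

\begin{lemma}\label{lem:cut}
For every integer $k\geq1$ there is a set $X\subseteq W$ with $|X|\leq n/k$ such
that every path in $F-X$ has length at most $4(k-1)$.
\end{lemma}

\begin{proof}
Isolated black vertices can be ignored. Root every other component of $F$ at a
white vertex, so that the white vertices are exactly those of even depth. For
$r\in\{0,\ldots,k-1\}$ let $X_r$ consist of the vertices whose depth is
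congruent to $2r$ modulo $2k$. These $k$ sets partition $W$, so one of them, say
$X=X_r$, has at most $n/k$ elements.

The depths along a path in $F-X$ form an interval of integers with no member
congruent to $2r$ modulo $2k$. Any two of them thus differ by at most $2k-2$. A
path in a rooted tree first goes up and then goes down, with either part
possibly empty. Hence its length is at most $2(2k-2)$.
\end{proof}

It only remains to sum over $k$.

\begin{theorem}\label{thm:final}
For every integer $k\geq1$, at most $n/k$ turns $t$ satisfy
$4(k-1)<\worst(t)<\infty$. Consequently,
\[
\sum_{t\in[n]:\,\worst(t)<\infty}\worst(t)\leq 4n(1+\ln n).
\]
\end{theorem}

\begin{proof}
The first statement is Lemma~\ref{lem:count} applied to the set from
Lemma~\ref{lem:cut}. A finite value $d=\worst(t)$ is the length of a path in
$F$, so $d<2n$. The inequality $4(k-1)<d$ therefore holds for exactly
$\lceil d/4\rceil\geq d/4$ numbers $k\in[n]$. Counting the pairs $(t,k)$ in two
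ways, we get
\[
\sum_{t\in[n]:\,\worst(t)<\infty}\worst(t)
\leq 4\sum_{k=1}^{n}\bigl|\{t:4(k-1)<\worst(t)<\infty\}\bigr|
\leq 4\sum_{k=1}^{n}\frac nk
\leq 4n(1+\ln n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\pi_t$ is not empty, then $\length{\pi_t}\leq\worst(t)<\infty$ by
Definition~\ref{def:worst} and Corollary~\ref{cor:turns}. Now apply
Theorem~\ref{thm:final}.
\end{proof}

\begin{thebibliography}{BBPSZ26}

\bibitem[Bak94]{Bak94}
B.~S. Baker.
Approximation algorithms for NP-complete problems on planar graphs.
\emph{J. ACM}, 41(1):153--180, 1994.

\bibitem[BBPSZ26]{BBPSZ26}
J.~Balig\'acs, B.~Bosek, P.~Putra, M.~Soko\l{}owski, and A.~Zych-Pawlewicz.
A tight lower bound for malicious online bipartite matching with limited
recourse budget.
arXiv:2608.22524, 2026.

\bibitem[Ber57]{Ber57}
C.~Berge.
Two theorems in graph theory.
\emph{Proc. Natl. Acad. Sci. USA}, 43(9):842--844, 1957.

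\bibitem[BHR19]{BHR19}
A.~Bernstein, J.~Holm, and E.~Rotenberg.
Online bipartite matching with amortized $O(\log^2 n)$ replacements.
\emph{J. ACM}, 66(5), 2019. arXiv:1707.06063.

\bibitem[BLSZ18]{BLSZ18}
B.~Bosek, D.~Leniowski, P.~Sankowski, and A.~Zych-Pawlewicz.
Shortest augmenting paths for online matchings on trees.
\emph{Theory Comput. Syst.}, 62(2):337--348, 2018.
Preliminary version in WAOA 2015.

\bibitem[BLSZ22]{BLSZ22}
B.~Bosek, D.~Leniowski, P.~Sankowski, and A.~Zych-Pawlewicz.
A tight bound for shortest augmenting paths on trees.
\emph{Theoret. Comput. Sci.}, 901:45--61, 2022.
Our comparisons refer to the 2017 preprint, arXiv:1704.02093.

\bibitem[CDKL09]{CDKL09}
K.~Chaudhuri, C.~Daskalakis, R.~D. Kleinberg, and H.~Lin.
Online bipartite perfect matching with augmentations.
In \emph{Proc. INFOCOM}, 2009.

\bibitem[EK72]{EK72}
J.~Edmonds and R.~M. Karp.
Theoretical improvements in algorithmic efficiency for network flow problems.
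\emph{J. ACM}, 19(2):248--264, 1972.

\bibitem[GKKV95]{GKKV95}
E.~F. Grove, M.-Y. Kao, P.~Krishnan, and J.~S. Vitter.
Online perfect matching and mobile computing.
In \emph{Proc. WADS}, 1995.

\bibitem[HK73]{HK73}
J.~E. Hopcroft and R.~M. Karp.
An $n^{5/2}$ algorithm for maximum matchings in bipartite graphs.
\emph{SIAM J. Comput.}, 2(4):225--231, 1973.

\bibitem[Sha62]{Sha62}
L.~S. Shapley.
Complements and substitutes in the optimal assignment problem.
\emph{Naval Res. Logist. Quart.}, 9(1):45--48, 1962.
Also RAND Research Memorandum RM-2240, 1958.

\end{thebibliography}

\appendix

\section{The mini-max game}\label{app:minimax}

We first recall the mini-max distance of \cite{BLSZ22}. Let $T$ be the component
of $b_t$ in $F_t$, rooted at $b_t$. A vertex without children has value $0$ if
it is white and $\infty$ if it is black. For any other vertex $v$,
\[
\val(v)=
\begin{cases}
1+\min_u\val(u) & \text{if $v$ is black,}\\
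1+\max_u\val(u) & \text{if $v$ is white,}
\end{cases}
\]
where $u$ ranges over the children of $v$. Then $\dist_t(b_t)=\val(b_t)$.

\begin{proof}[Proof of Lemma~\ref{lem:minimax}]
We begin with $\worst(t)\leq\val(b_t)$, which is also shown in \cite{BLSZ22}.
Assume that $\val(b_t)<\infty$ and let $M$ be a matching of $F_{t-1}$. Walk from
$b_t$ as follows. At a black vertex move to a child of least value. At a white
vertex stop if it is free, and otherwise move to its partner in $M$. Each black
vertex on the walk is the root or is matched to its parent, so we leave it by an
edge outside $M$. The partner of the next white vertex, if there is one, is
therefore its child. Thus the walk alternates and descends, and each step lowers
the value by at least one. The values stay finite, so every black vertex we meet
has a child. They are also non-negative, so the walk stops at a free white
vertex within $\val(b_t)$ steps.

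For the converse, let $M$ match every white vertex of $T$ that has children to a
child of greatest value. This is a matching that does not cover $b_t$, and so it
is a matching of $F_{t-1}$. Any $M$-augmenting path $\pi$ from $b_t$ descends in
$T$ and ends in a white vertex without children, whose value is $0$. Each step
of $\pi$, from $v$ to $u$, satisfies $\val(v)\leq1+\val(u)$. For black $v$ this
is true of every child $u$, and for white $v$ it follows from the choice of $M$.
Hence $\val(b_t)\leq\length{\pi}$ for every such $\pi$, which gives
$\val(b_t)\leq\worst(t)$.
\end{proof}

\end{document}
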